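\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[noadjust]{cite}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\dn}[1]{\left\|#1\right\|_{K_1^\circ}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{\huge NBIHT Attains the Exact Order of the Minimax Error in Gaussian $1$-bit Compressed Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Normalized binary iterative hard thresholding (NBIHT) estimates an $s$-sparse unit vector in $\R^N$ from the signs of $m$ Gaussian measurements. Its error is known to be of order $s/m$ up to logarithmic factors, but the factors in the known upper and lower bounds do not agree.

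This paper closes the gap. We show that after $O(\log\log m)$ iterations the error of NBIHT is $O\big(\frac{s\log(eN/s)}{m}\big)$ for a fixed signal, and $O\big(\frac{s\log(eN/s)+s\log(e+m/s)}{m}\big)$ for all signals simultaneously. For $2\le s\le N$ we prove matching lower bounds for arbitrary decoders, including the dependence on the failure probability. NBIHT is therefore optimal up to a universal constant in both settings, and the two settings have different optimal rates. The bound for a fixed signal extends to every closed cone. We also show that a truncated version of NBIHT tolerates a fraction $\beta$ of adversarial sign flips with the optimal additional error $O(\beta)$.
\end{abstract}

\section{Introduction}

In compressed sensing, a vector $x\in\R^N$ with at most $s$ nonzero entries is recovered from about $s\log(eN/s)$ linear measurements \cite{FR}. Once the measurements are quantized, exact recovery is no longer possible, and one asks how quickly the error decreases as measurements are added. \emph{One-bit compressed sensing} \cite{BB} is the case of the coarsest quantizer. Here $x$ is a unit vector, $A$ is an $m\times N$ standard Gaussian matrix, and the decoder sees only $A$ and $b=\sign(Ax)$.

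Jacques, Laska, Boufounos, and Baraniuk \cite{JLBB} proved that the worst-case error of every decoder is $\Omega(s/m)$. They also proposed binary iterative hard thresholding (BIHT) and its normalized version, NBIHT. Friedlander, Jeong, Plan, and Y{\i}lmaz \cite{FJPY} were the first to show that the error of NBIHT decays essentially like $1/m$. Their main theorem states that, for a fixed $x$ and with probability $1-O(m^{-3})$,
\begin{equation}\label{eq:FJPY}
\limsup_{k\to\infty}\|x_k-x\|\le C\,\frac{(s\log(N/s))^{7/2}(\log m)^{12}}{m}
\quad\text{if } m>\max\{cs^{10}\log^{10}(N/s),24^{48}\}.
\end{equation}
Matsumoto and Mazumdar \cite{MM} then made the dependence on $s$ linear. They showed that NBIHT reaches accuracy $\delta$ for all sparse unit vectors at once, with probability $1-e^{-u}$, provided that
\begin{equation}\label{eq:MM}
m\ \gtrsim\ \frac{s\log(eN/s)+s\log(e/\delta)+u}{\delta}\,\sqrt{\log(e/\delta)}
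\end{equation}
(see \cite{MaMu} for the condition in this form). As far as we know, this is the best available guarantee for NBIHT, even for a single signal. It leaves open which of the logarithms come from the problem, which from the algorithm, and which from the proof.

We answer this question. For $s\ge2$ and $\delta$ below a universal constant, the number of measurements
\begin{align}
m&\asymp\frac{s\log(eN/s)+u}{\delta} &&\text{for a fixed signal,}\label{eq:mfixed}\\
m&\asymp\frac{s\log(eN/s)+s\log(e/\delta)+u}{\delta} &&\text{for all signals at once}\label{eq:munif}
\end{align}
is sufficient for NBIHT and necessary for every decoder, efficient or not. In the setting of \eqref{eq:FJPY}, and at the same confidence level, the error bound becomes
\[
\|x_k-x\|\le C\,\frac{s\log(eN/s)+\log m}{m}\qquad\text{for all } k\ge1+\log_2\log(em),
\]
with no condition on $m$. The term $\log m$ is present only because the failure probability is $m^{-3}$.

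The upper bounds rest on a sharp form of the \emph{restricted approximate invertibility condition} (RAIC) of \cite{FJPY,MM}. The main new ingredient is an estimate for all row submatrices of $A$ at once, in which each row is charged according to its distance from a given hyperplane. For the uniform lower bound, we show that a Gaussian hyperplane tessellation has a cell whose diameter exceeds the bound of \cite{JLBB} by a factor of order $\log(e+m/s)$.

\subsection{Related Works}

The RAIC was introduced in \cite{FJPY}. Its square-root form, and the doubly exponential convergence that follows from it, are due to \cite{MM}. Later work treats general signal sets and quantizers \cite{CY}, approximately sparse signals \cite{CM}, and BIHT without normalization \cite{MaMu}. These results are optimal up to logarithmic factors, as are the local binary embeddings of Oymak and Recht \cite{OR}. Abdalla, Balan, and Chen \cite{ABC} remove the extra logarithms at the slower rate $\sqrt{s\log(eN/s)/m}$. Exhaustive search for a consistent sparse vector has uniform error $O(\frac sm\log\frac{mN}{s})$ \cite{JLBB}, which is close to \eqref{eq:munif}. The lower bounds of \cite{JLBB,ABK} are of order $s/m$ and hold for every matrix. Chen, Mazumdar, and Yuan \cite{CMY} give lower bounds for approximately sparse signals, again up to logarithms.

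For $s=N$, recovering a fixed signal amounts to learning a halfspace under the uniform distribution. In that case \eqref{eq:mfixed} is a theorem of Long \cite{Long95,Long03}, extended to log-concave distributions by Balcan and Long \cite{BL}. The upper bound there is attained by linear programming, which does not enforce sparsity. The doubling dimension bound of Bshouty, Li, and Long \cite{BLL} gives such rates for general classes, but not by an efficient algorithm. We take from this literature the use of local covering numbers, and the observation that two nearby halfspaces disagree mostly near their boundaries.

When a fraction $\beta$ of the signs is flipped adversarially, the known additional error of NBIHT is of order $\beta\sqrt{\log(e/\beta)}$ \cite{MMrobust}; see also \cite{MaMu}. Our truncation is an instance of the margin-based localization of Awasthi, Balcan, and Long \cite{ABL}, which was applied to the perceptron in \cite{YZ} and to sparse halfspaces in \cite{Zhang}. Those papers obtain error $O(\beta)$ for a single target, using fresh samples in each round and extra logarithmic factors. We reuse one matrix, and the adversary may choose both the signal and the flips after seeing it.

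\subsection{Notation}

The letters $C,c$ denote positive universal constants that may change from line to line. Constants with subscripts stay fixed. Logarithms are natural unless a base is shown. We write $\|\cdot\|$ for the Euclidean norm, $B(z,r)$ for a closed ball, $B_2^N=B(0,1)$, and $[m]=\{1,\dots,m\}$. We set $\sign(t)=1$ for $t>0$ and $\sign(t)=-1$ otherwise. Throughout, $N\ge2$, $m\ge1$, and the rows $a_i$ of $A$ are independent $\mathcal N(0,\Id)$ vectors. The submatrix with rows in $I\subset[m]$ is $A_I$.

The signal set $K\ne\{0\}$ is a closed cone in $\R^N$, not necessarily convex. The main example is the set $\Sigma_s^N$ of $s$-sparse vectors, $1\le s\le N$. The Gaussian width of a set $T$ is $w(T)=\E\sup_{v\in T}\inner{a_1,v}$. We put
\[
S=K\cap\mathbb S^{N-1},\qquad K_1=(K-K)\cap B_2^N,\qquad w=w(K_1).
\]
For a confidence parameter $u\ge1$, the two rates in this paper are
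\begin{align*}
\eps&=\min\Big\{1,\frac{D+u}{m}\Big\}, &&\text{where } D=s\log(eN/s),\\
\bar\eps&=\min\Big\{1,\frac{\bar D+u}{m}\Big\}, &&\text{where } \bar D=D+s\log(e+m/s).
\end{align*}

\section{Sharp global convergence of normalized BIHT}

\subsection{The algorithm}

Let $P_K(z)$ be any point of $K$ nearest to $z$. For $K=\Sigma_s^N$ this is hard thresholding, with ties broken arbitrarily, and Algorithm~\ref{alg:NBIHT} is the algorithm studied in \cite{FJPY,MM}. The step size is always $\tau=\sqrt{\pi/2}$.

\begin{algorithm}
\caption{NBIHT}\label{alg:NBIHT}
\begin{algorithmic}
\State \textbf{Inputs:} $A$, $b=\sign(Ax)$, and any $x_0\in S$
\For{$k=0,1,2,\dots$}
\State $z_{k+1}:=x_k+\frac{\tau}{m}A^T(b-\sign(Ax_k))$
\State $x_{k+1}:=P_K(z_{k+1})/\|P_K(z_{k+1})\|$ \quad (if $P_K(z_{k+1})=0$, set $x_{k+1}:=x_k$)
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Main convergence theorem}

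\begin{thm}\label{thm:main}
Let $K=\Sigma_s^N$ and $u\ge1$.
\begin{enumerate}
\item[(a)] Fix $x\in S$. With probability at least $1-e^{-u}$, for all $x_0\in S$ and all $k\ge1$,
\[
\|x_k-x\|\le C\,\eps^{\,1-2^{1-k}}.
\]
\item[(b)] With probability at least $1-e^{-u}$, for all $x,x_0\in S$ and all $k\ge1$,
\[
\|x_k-x\|\le C\,\bar\eps^{\,1-2^{-k}}.
\]
\end{enumerate}
\end{thm}

The proof is in Section~\ref{sec:main}. Since $\bar\eps\ge\eps\ge1/m$ and $m^{1/\log(em)}\le e$, we obtain the following.

\begin{cor}\label{cor:main}
On the events in Theorem~\ref{thm:main}, every iterate with $k\ge1+\log_2\log(em)$ has error at most $C\eps$ in case (a) and at most $C\bar\eps$ in case (b).
\end{cor}

\subsection{Matching lower bounds}

A \emph{decoder} is a measurable map $\Delta:\R^{m\times N}\times\{\pm1\}^m\to\R^N$. No decoder improves on Corollary~\ref{cor:main} by more than a constant factor.

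\begin{thm}\label{thm:lower}
Let $K=\Sigma_s^N$ with $2\le s\le N$, let $u\ge1$, and let $\Delta$ be a decoder.
\begin{enumerate}
\item[(a)] There is $x\in S$ such that $\Prob\big(\|\Delta(A,\sign(Ax))-x\|\ge c\,\eps\big)>e^{-u}$.
\item[(b)] We have $\Prob\big(\sup_{x\in S}\|\Delta(A,\sign(Ax))-x\|\ge c\,\bar\eps\big)>e^{-u}$.
\end{enumerate}
\end{thm}

The proof is in Section~\ref{sec:lower}. The case $s=1$ must be excluded, because $S$ is then finite and exact recovery is possible.

\subsection{General cones and sign flips}

The bound for a fixed signal needs no structure of $K$ beyond its width.

\begin{thm}\label{thm:cone}
Let $K$ be a closed cone, fix $x\in S$, and let $u\ge1$. With probability at least $1-e^{-u}$, for all $x_0\in S$ and all $k\ge1$,
\[
\|x_k-x\|\le C\Big(\frac{w^2+u}{m}\Big)^{1-(2/3)^k}.
\]
\end{thm}

\begin{rem}
If $K$ consists of the $s$-term combinations from an arbitrary dictionary of $N'$ vectors, then $w^2\le Cs\log(eN'/s)$. If $K$ consists of the $N_1\times N_2$ matrices of rank at most $r$, then $w^2\le Cr(N_1+N_2)$. The dictionary case was proposed in \cite{FJPY}. Rates for general signal sets with additional logarithms appear in \cite{CY}. The algorithm is efficient whenever $P_K$ is.
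\end{rem}

To handle corrupted signs, we use at each step only the measurements whose hyperplanes pass close to the current iterate. In Algorithm~\ref{alg:trunc}, $\lambda\ge1$ is a universal constant chosen in the proof. The algorithm does not need to know the number of flips.

\begin{algorithm}
\caption{Truncated NBIHT}\label{alg:trunc}
\begin{algorithmic}
\State \textbf{Inputs:} $A$, $b\in\{\pm1\}^m$, and any $x_0\in S$; put $k_*=\lceil\log_2(2m)\rceil$ and $r_k=2^{1-k}$
\For{$k=0,\dots,k_*-1$}
\State $U_k:=\{i:|\inner{a_i,x_k}|\le\lambda r_k\}$
\State $z_{k+1}:=x_k+\frac{\tau}{m}\sum_{i\in U_k}(b_i-\sign\inner{a_i,x_k})\,a_i$
\State Obtain $x_{k+1}$ from $z_{k+1}$ as in Algorithm~\ref{alg:NBIHT}
\EndFor
\State \textbf{Output:} $\hat x\in\{x_0,\dots,x_{k_*}\}$ for which $\sign(A\hat x)$ differs from $b$ in the fewest entries
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:flips}
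Let $K=\Sigma_s^N$ and $u\ge1$. With probability at least $1-e^{-u}$, for all $x,x_0\in S$, all $\beta\in[0,1]$, and all $b$ that differ from $\sign(Ax)$ in at most $\beta m$ entries, the output of Algorithm~\ref{alg:trunc} satisfies
\[
\|\hat x-x\|\le C(\bar\eps+\beta).
\]
If $x$ is fixed in advance, the same holds with $\eps$ in place of $\bar\eps$.
\end{thm}

\begin{rem}
For $s\ge2$ the term $\beta$ is also necessary. Take $x,y\in S$ at angle $\pi\beta/8$, so that $\|x-y\|\ge\beta/4$. By Markov's inequality, their sign vectors differ in at most $\beta m$ entries with probability at least $7/8$. On this event $b=\sign(Ay)$ is an admissible input for both signals, so any decoder has error at least $\beta/8$ on one of them.
\end{rem}

\section{Multiscale analysis without logarithmic losses}\label{sec:idea}

This section introduces the quantities used in the proofs and explains the main idea. As in \cite{PVY,FJPY}, we work with the seminorm $\dn{z}=\sup_{v\in K_1}\inner{z,v}$. It satisfies $\dn{z}\le\|z\|$, with equality for $z\in K-K$. For a unit vector $y$, let
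\[
F(y)=\frac{\tau}{m}A^T\sign(Ay)-y.
\]
The gradient step of NBIHT can then be written as
\begin{equation}\label{eq:step}
z_{k+1}-x=F(x)-F(x_k).
\end{equation}
An RAIC is a bound on $\dn{F(x)-F(y)}$ in terms of $\|x-y\|$. Nets alone cannot give such a bound, because $F$ is discontinuous. The jumps will be controlled through the following quantities.

\begin{dfn}
For $I\subset[m]$, unit vectors $z,y$, and $\delta>0$, let
\begin{align*}
\Phi(I)&=|I|+\sup_{v\in K_1}\|A_Iv\|^2,\\
I(z,y)&=\{i:\sign\inner{a_i,z}\ne\sign\inner{a_i,y}\},\\
J(z,y,\delta)&=I(z,y)\cup\{i:|\inner{a_i,y}|\le\delta\}.
\end{align*}
\end{dfn}

The set function $\Phi$ is monotone and subadditive. If $|\xi_i|\le2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\Big\|\sum_{i\in I}\xi_ia_i\Big\|_{K_1^\circ}\le2\sqrt{|I|}\,\sup_{v\in K_1}\|A_Iv\|\le\min\Big\{\Phi(I),\,2\sqrt{|I|\Phi(I)}\Big\}.
\end{equation}
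Moreover, since the two inner products lie on opposite sides of zero,
\begin{equation}\label{eq:sep}
\max\{|\inner{a_i,z}|,|\inner{a_i,y}|\}\le|\inner{a_i,y-z}|\qquad\text{for } i\in I(z,y).
\end{equation}

Suppose that $\|y-z\|\le\delta$, where $\delta$ is the target accuracy. We expect $I(z,y)$ to have about $\delta m$ elements, and we need $\Phi(I(z,y))\lesssim\delta m$. A union bound over all index sets of that size costs $\delta m\log(e/\delta)$. Through \eqref{eq:CS}, this leads to a factor $\sqrt{\log(e/\delta)}$ like the one in \eqref{eq:MM}.

However, \eqref{eq:sep} shows that the relevant rows have small $|\inner{a_i,z}|$, so most index sets never occur. We therefore give the set $I$ the random weight $\exp(-\sum_{i\in I}|\inner{a_i,z}|/\rho)$, with $\rho$ a multiple of $\delta$. The expected total weight of all $2^m$ sets is only $e^{O(\delta m)}$. The price is an additional term $\sum_{i\in I}|\inner{a_i,z}|/\rho$ in the bound for $\Phi(I)$. For $I=I(z,y)$, inequality \eqref{eq:sep} makes this term a small multiple of $\Phi(I)$, and it can be absorbed.

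\section{Outline of the proof of the upper bounds}

\begin{enumerate}
\item Projection and normalization increase the error by at most a factor of $4$ (Proposition~\ref{prop:proj}).
\item For a fixed pair at distance $\delta$, the increment of $F$ obeys a Bernstein bound with variance proportional to $\delta$ (Lemma~\ref{lem:pair}).
\item The weighted union bound controls the jumps of $F$ on an entire small ball (Lemma~\ref{lem:local}).
\item We join $x$ to a point at distance $r$ by a chain of nets of $S\cap B(x,r)$. Step 2 handles the links and Step 3 handles the remainder. The sizes of these nets depend only on ratios of radii, so no $\log m$ appears. This gives the RAIC at $x$ (Proposition~\ref{prop:RAIC}).
\item Applying the RAIC at every point of a net of $S$ gives the uniform version (Corollary~\ref{cor:RAIC}). This is the only place where $s\log(e+m/s)$ enters.
\end{enumerate}

\section{Tools for the convergence proof}

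\subsection{Projection and normalization}

The following inequality is known \cite{PVY,FJPY}. We include its short proof.

\begin{prop}\label{prop:proj}
In both algorithms, $\|x_{k+1}-x\|\le4\dn{z_{k+1}-x}$ for every $x\in S$.
\end{prop}

\begin{proof}
Let $p=P_K(z_{k+1})$. Expanding $\|p-z_{k+1}\|^2\le\|x-z_{k+1}\|^2$ gives
\[
\|p-x\|^2\le2\inner{z_{k+1}-x,p-x}\le2\|p-x\|\dn{z_{k+1}-x}.
\]
The vector $x_{k+1}$ is a unit vector nearest to $p$, also when $p=0$. Hence $\|x_{k+1}-x\|\le2\|p-x\|$.
\end{proof}

\subsection{Standard probabilistic facts}

\begin{enumerate}
\item[(F1)] For a unit vector $y$, we have $\tau\,\E[\sign\inner{a_i,y}\,a_i]=y$ \cite{PV}. For unit vectors $y,z$ at angle $\theta$, we have $\Prob(i\in I(z,y))=\theta/\pi\le\|y-z\|/2$.
\item[(F2)] (Gaussian concentration \cite{BLM}.) If $Y$ is a $1$-Lipschitz function of a standard Gaussian vector, then $\Prob(Y>\E Y+t)\le e^{-t^2/2}$ for $t\ge0$.
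\item[(F3)] (Chevet--Gordon inequality \cite{Ver}.) For fixed $I\subset[m]$ and $T\subset B_2^N$, we have $\E\sup_{v\in T}\|A_Iv\|\le\sqrt{|I|}+w(T)$. Also, $w(\Pi T)\le w(T)$ for every orthogonal projection $\Pi$, by Jensen's inequality.
\item[(F4)] (Bernstein's inequality \cite[Theorem 2.10]{BLM}.) If $X_i$ are independent and $\sum_i\E|X_i|^k\le\frac{k!}{2}\nu\kappa^{k-2}$ for all integers $k\ge2$, then $|\sum_i(X_i-\E X_i)|\le\sqrt{2\nu n}+\kappa n$ with probability at least $1-2e^{-n}$.
\end{enumerate}

\subsection{Local nets}

A net of a set is always taken to be a subset of that set.

\begin{lem}\label{lem:nets}
Let $r>0$ and $0<t\le1$.
\begin{enumerate}
\item[(a)] If $K=\Sigma_s^N$, then $w^2\le CD$, and for every $z\in\R^N$ the set $S\cap B(z,r)$ has a $tr$-net with at most $e^D(3/t)^s$ points.
\item[(b)] If $K$ is any closed cone and $z\in S$, then $S\cap B(z,r)$ has a $tr$-net with at most $\exp(Cw^2/t^2)$ points.
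\end{enumerate}
\end{lem}

\begin{proof}
The width bound is the usual one for $2s$-sparse vectors \cite{PV}. The set $\Sigma_s^N$ is a union of $\binom Ns\le e^D$ subspaces of dimension $s$, and each meets $B(z,r)$ in a ball of radius at most $r$, if at all. By comparing volumes, a $tr$-separated subset of such a ball has at most $(3/t)^s$ points. A maximal $tr$-separated subset of $S\cap B(z,r)$ is therefore a net as in (a). Part (b) follows from $S\cap B(z,r)\subset z+rK_1$ and Sudakov's inequality \cite{Ver}, which bounds the size of a $t$-separated subset of $K_1$ by $\exp(Cw^2/t^2)$.
\end{proof}

\section{The sharp RAIC and the convergence theorems}\label{sec:main}

The main technical result is the following.

\begin{prop}[RAIC at a fixed signal]\label{prop:RAIC}
Let $K=\Sigma_s^N$, fix $x\in S$, let $n\ge\max\{D,w^2\}$, and put $\eta=n/m$. With probability at least $1-e^{-n}$, for all $r\ge\eta$ and all $y\in S\cap B(x,r)$,
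\begin{align}
\dn{F(x)-F(y)}&\le C\sqrt{\frac{r\,(n+\log(r/\eta))}{m}},\label{eq:RAIC}\\
\Phi(J(x,y,r))&\le Crm.\label{eq:band}
\end{align}
\end{prop}

The logarithm in \eqref{eq:RAIC} pays for a union bound over scales. It vanishes at $r=\eta$, so it does not affect the final accuracy. The bound \eqref{eq:band} is needed only for Theorem~\ref{thm:flips}.

\subsection{Chaining}

The proof uses two lemmas, which hold for every closed cone and are proved in Section~\ref{sec:proofs}.

\begin{lem}\label{lem:pair}
Fix unit vectors $y,z$ with $\|y-z\|\le\delta$, and let $n\ge\max\{1,w^2\}$. With probability at least $1-6e^{-n}$,
\[
\dn{F(y)-F(z)}\le C\Big(\sqrt{\frac{\delta n}{m}}+\frac nm\Big).
\]
\end{lem}

\begin{lem}\label{lem:local}
Fix $z\in S$ and $\delta>0$, and let $n\ge\max\{1,w^2\}$. With probability at least $1-e^{-n}$, for all $y\in S\cap B(z,\delta)$,
\[
\Phi(J(z,y,\delta))\le C(\delta m+n)\qquad\text{and}\qquad\dn{F(y)-F(z)}\le C\Big(\delta+\frac nm\Big).
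\]
\end{lem}

Together they bound the oscillation of $F$ on a ball of any radius.

\begin{lem}\label{lem:chain}
Fix $x\in S$, $r>0$, an integer $L\ge0$, and numbers $\max\{1,w^2\}\le n_0\le\dots\le n_L$. Suppose that $S\cap B(x,r)$ has a $2^{-j}r$-net with at most $e^{n_j}$ points for each $1\le j\le L$. Then, with probability at least $1-7\sum_{j=0}^Le^{-n_j}$,
\[
\sup_{y\in S\cap B(x,r)}\dn{F(x)-F(y)}\le C\bigg(2^{-L}r+\sum_{j=0}^L\Big(\sqrt{\frac{2^{-j}r\,n_j}{m}}+\frac{n_j}{m}\Big)\bigg).
\]
\end{lem}

\begin{proof}
Call the nets $\mathcal N_j$, and let $\mathcal N_0=\{x\}$. For each $1\le j\le L$, apply Lemma~\ref{lem:pair} with parameter $3n_j$ to every pair in $\mathcal N_{j-1}\times\mathcal N_j$ at distance at most $3\cdot2^{-j}r$. There are at most $e^{2n_j}$ such pairs, so the failure probability at this level is at most $6e^{-n_j}$. Next, apply Lemma~\ref{lem:local} with $\delta=2^{-L}r$ and parameter $2n_L$ at every point of $\mathcal N_L$. This fails with probability at most $e^{-n_L}$.

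Given $y\in S\cap B(x,r)$, choose $y_j\in\mathcal N_j$ with $\|y-y_j\|\le2^{-j}r$. Then $y_0=x$ and $\|y_j-y_{j-1}\|\le3\cdot2^{-j}r$. The claim follows by applying the triangle inequality to
\[
F(y)-F(x)=F(y)-F(y_L)+\sum_{j=1}^L\big(F(y_j)-F(y_{j-1})\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:RAIC}]
For each integer $l\ge0$, apply Lemma~\ref{lem:chain} with radius $R_l=2^l\eta$, depth $L=l$, and $n_j=4(j+1)(n+l)$. The required nets exist by Lemma~\ref{lem:nets}(a), since $D\ge s\ge1$ and $D+s\log(3\cdot2^j)\le3(j+1)D$. As $\sum_j2^{-j/2}\sqrt{j+1}<\infty$, we get
\[
\sup_{y\in S\cap B(x,R_l)}\dn{F(x)-F(y)}\le C\Big(\eta+\sqrt{\frac{R_l(n+l)}{m}}+(l+1)^2\,\frac{n+l}{m}\Big)\le C\sqrt{\frac{R_l(n+l)}{m}}.
\]
In the last step we used $(l+1)^2\sqrt{(n+l)/m}\le(l+1)^{5/2}\sqrt\eta\le C\sqrt{R_l}$.

We also apply Lemma~\ref{lem:local} at $x$, with $\delta=R_l$ and parameter $4(n+l)$. Since $n+l\le2^ln=R_lm$, it gives $\Phi(J(x,y,R_l))\le CR_lm$ for all $y\in S\cap B(x,R_l)$.

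Because $(j+1)(n+l)\ge n+j+l$, the total failure probability is at most
\begin{equation}\label{eq:fail}
8\sum_{l\ge0}\sum_{j\ge0}e^{-4(n+j+l)}\le9e^{-4n}\le e^{-n}.
\end{equation}
Given $r\ge\eta$, take the least $l$ with $R_l\ge r$. Then $R_l\le2r$, $n+l\le2(n+\log(r/\eta))$, and $J(x,y,r)\subset J(x,y,R_l)$. This proves both bounds.
\end{proof}

\begin{cor}[Uniform RAIC]\label{cor:RAIC}
Let $K=\Sigma_s^N$ and $n\ge\max\{3\bar D+u,w^2\}$, and suppose that $\eta=n/m\le1$. With probability at least $1-e^{-u}$, for all $r\ge\eta$ and all $x,y\in S$ with $\|x-y\|\le r$,
\[
\dn{F(x)-F(y)}\le C\sqrt{\eta r}\qquad\text{and}\qquad\Phi(J(x,y,r))\le Crm.
\]
\end{cor}

\begin{proof}
Since $\eta\ge s/m$, we have $\log(4/\eta)\le3\log(e+m/s)\le n$. Lemma~\ref{lem:nets}(a), applied to $B(0,1)$, therefore gives an $\eta$-net of $S$ with at most $e^{3\bar D}$ points. With probability at least $1-e^{3\bar D-n}\ge1-e^{-u}$, Proposition~\ref{prop:RAIC} holds at all of them.

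Given $x,y,r$, choose a net point $z$ with $\|x-z\|\le\eta$. Then $x,y\in B(z,2r)$. For the first bound we may assume $r\le2$, so that $\log(2r/\eta)\le n$, and we add the bounds \eqref{eq:RAIC} for the pairs $(z,x)$ and $(z,y)$. The second bound follows from \eqref{eq:band} and the inclusion $J(x,y,r)\subset J(z,x,2r)\cup J(z,y,2r)$.
\end{proof}

\subsection{Convergence of NBIHT}

In the next two proofs we put $\rho_k=\max\{1,\|x_k-x\|/\eta\}$, where $\eta\le1$ is specified in each case. Note that $\rho_0\le2/\eta$. If $\rho_{k+1}\le C_1\rho_k^\alpha$ for all $k$, with $C_1\ge1$ and $0<\alpha<1$, then induction gives $\rho_k\le C_1^{1/(1-\alpha)}\rho_0^{\alpha^k}$. Consequently,
\begin{equation}\label{eq:rec}
\|x_k-x\|\le2C_1^{1/(1-\alpha)}\,\eta^{1-\alpha^k}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $C_0\ge3$ with $w^2\le C_0D$. Let $n=C_0(D+u)$ in case (a) and $n=C_0(\bar D+u)$ in case (b), and put $\eta=n/m$. If $\eta>1$, the claim follows from $\|x_k-x\|\le2$. Otherwise $\eta=C_0\eps$ or $\eta=C_0\bar\eps$, respectively.

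In case (b), combine \eqref{eq:step}, Proposition~\ref{prop:proj}, and Corollary~\ref{cor:RAIC} with $r=\rho_k\eta$. This gives $\rho_{k+1}\le C\sqrt{\rho_k}$, and \eqref{eq:rec} with $\alpha=1/2$ completes the proof.

In case (a), the same argument with Proposition~\ref{prop:RAIC} gives
\[
\rho_{k+1}\le C_2\sqrt{\omega(\rho_k)},\qquad\text{where }\omega(t)=t\log(et).
\]
On $[1,\infty)$ the function $\omega$ is increasing and satisfies $t\le\omega(t)\le t^2$ and $\omega(tt')\le\omega(t)\omega(t')$. In addition,
\[
\omega(\omega(t^2))\le t^2\log(et^2)\log(et^4)\le8\,\omega(t)^2.
\]
Choose $C_3\ge2$ with $8C_2^2\,\omega(C_3)\le C_3^2$, and let $t_k=\eta^{-2^{-k}}$. We claim that $\rho_k\le C_3\,\omega(t_k)$. This holds for $k=0$. If it holds for $k$, then, as $t_k=t_{k+1}^2$,
\[
\rho_{k+1}^2\le C_2^2\,\omega(C_3)\,\omega(\omega(t_{k+1}^2))\le C_3^2\,\omega(t_{k+1})^2.
\]
The claim follows, and so $\|x_k-x\|\le C_3\eta\,t_k^2=C_3\,\eta^{1-2^{1-k}}$.
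\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Let $n=w^2+u$ and $\eta=n/m$. We may assume $\eta\le1$. For each $l\ge0$, apply Lemma~\ref{lem:chain} with radius $8^l\eta$, depth $L=l$, and $n_j=C_4(4^jn+l)$, where $C_4\ge4$ is at least the constant in Lemma~\ref{lem:nets}(b). Since $n_j\ge4(n+j+l)$, the total failure probability is at most $e^{-n}\le e^{-u}$ by \eqref{eq:fail}. For $y\in S\cap B(x,8^l\eta)$ we obtain
\[
\dn{F(x)-F(y)}\le C\eta\bigg(4^l+\sum_{j=0}^l\Big(8^{l/2}\big(2^{j/2}+2^{-j/2}\sqrt l\big)+4^j+l\Big)\bigg)\le C\,4^l\eta.
\]
Hence $\dn{F(x)-F(y)}\le C\eta^{1/3}r^{2/3}$ for all $r\ge\eta$ and $y\in S\cap B(x,r)$. By \eqref{eq:step} and Proposition~\ref{prop:proj}, $\rho_{k+1}\le C\rho_k^{2/3}$. Now apply \eqref{eq:rec}.
\end{proof}

\subsection{Convergence of truncated NBIHT}

\begin{proof}[Proof of Theorem~\ref{thm:flips}]
Choose $\eta$ as in the proof of Theorem~\ref{thm:main}. Again we may assume $\eta\le1$. We work on the event of Corollary~\ref{cor:RAIC}, or on that of Proposition~\ref{prop:RAIC} if $x$ is fixed. Since $\sqrt{t\log(et)}\le Ct^{2/3}$ for $t\ge1$, in both cases
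\begin{equation}\label{eq:both}
\dn{F(x)-F(y)}\le C\eta^{1/3}r^{2/3},\qquad\Phi(J(x,y,r))\le Crm
\end{equation}
for all $r\ge\eta$ and $y\in S\cap B(x,r)$. The rest of the proof is deterministic. Write $b^*=\sign(Ax)$.

\medskip\noindent\emph{Step 1. One iteration.} Suppose that $r=r_k\ge\eta$ and $\|x_k-x\|\le r$. We have
\[
z_{k+1}-x=F(x)-F(x_k)-\frac\tau m\sum_{i\notin U_k}(b_i^*-\sign\inner{a_i,x_k})\,a_i+\frac\tau m\sum_{i\in U_k}(b_i-b_i^*)\,a_i.
\]
Let $v'=(x_k-x)/r\in K_1$. An index that contributes to the first sum lies in $I(x,x_k)\setminus U_k$, so $|\inner{a_i,v'}|\ge\lambda$ by \eqref{eq:sep}. The seminorm of this term is thus at most
\[
\frac{2\tau}{\lambda m}\sup_{v\in K_1}\sum_{i\in I(x,x_k)}|\inner{a_i,v}|\,|\inner{a_i,v'}|\le\frac{2\tau}{\lambda m}\Phi(I(x,x_k))\le\frac{Cr}{\lambda}.
\]
The second sum has at most $\beta m$ nonzero terms, and $U_k\subset J(x,x_k,\lambda r)$. By \eqref{eq:CS} and \eqref{eq:both}, it contributes at most $C\sqrt{\lambda\beta r}$. Proposition~\ref{prop:proj} now gives
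\[
\|x_{k+1}-x\|\le C_5\,r\Big((\eta/r)^{1/3}+1/\lambda+\sqrt{\lambda\beta/r}\Big),
\]
where $C_5\ge1$ does not depend on $\lambda$. Fix $\lambda=6C_5$. If $r_k\ge\lambda^3(\eta+\beta)$, each of the three terms in parentheses is at most $1/\lambda$, and so $\|x_{k+1}-x\|\le r_{k+1}$.

\medskip\noindent\emph{Step 2. Some iterate is accurate.} We have $\|x_0-x\|\le r_0$ and $r_{k_*}\le1/m\le\eta$. The least $k$ with $r_k<\lambda^3(\eta+\beta)$ therefore satisfies $k\le k_*$ and, by Step 1, $\|x_k-x\|\le r_k$. By \eqref{eq:both} with $r=\lambda^3(\eta+\beta)$, we have $|I(x,x_k)|\le C(\eta+\beta)m$.

\medskip\noindent\emph{Step 3. The output is accurate.} The choice of $\hat x$ and the triangle inequality for the Hamming distance give
\[
|I(x,\hat x)|\le|I(x,x_k)|+2\beta m\le C(\eta+\beta)m.
\]
Let $r=\|\hat x-x\|=\dn{\hat x-x}$, and assume $r\ge\eta$, as otherwise we are done. By \eqref{eq:CS} and \eqref{eq:both},
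\[
r\le\dn{F(x)-F(\hat x)}+\frac{2\tau}{m}\sqrt{|I(x,\hat x)|\,\Phi(I(x,\hat x))}\le C\eta^{1/3}r^{2/3}+C\sqrt{(\eta+\beta)r}.
\]
One of the last two terms is at least $r/2$. In either case $r\le C(\eta+\beta)$.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:pair} and \ref{lem:local}}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:pair}}

We use the orthogonal decomposition of \cite{PVY,FJPY}. Let $\Pi$ be the orthogonal projection onto a two-dimensional subspace containing $y$ and $z$. Put $\xi_i=\sign\inner{a_i,y}-\sign\inner{a_i,z}$ and $p=\Prob(\xi_i\ne0)$. By (F1), $p\le\delta/2$ and
\[
F(y)-F(z)=\frac\tau m\sum_{i=1}^m\big(\xi_i\Pi a_i-\E[\xi_i\Pi a_i]\big)+\frac\tau m\sum_{i=1}^m\xi_i(\Id-\Pi)a_i.
\]

\medskip\noindent\emph{Step 1. The component in the plane.} The variable $\xi_i$ depends only on the direction of $\Pi a_i$, which is independent of $R=\|\Pi a_i\|$. For $k\ge2$ we have $\E R^k=2^{k/2}\Gamma(1+k/2)\le k!$. Thus, for a unit vector $v$ in the plane,
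\[
\E|\xi_i\inner{a_i,v}|^k\le p\,2^k\,k!.
\]
Apply (F4) with $\nu=8pm$ and $\kappa=2$ to the two vectors of an orthonormal basis of the plane. With probability at least $1-4e^{-n}$, the first sum has Euclidean norm at most $\sqrt2\,(4\sqrt{pmn}+2n)$.

\medskip\noindent\emph{Step 2. The orthogonal component.} Let $M=|I(z,y)|$. Since $\E e^M\le e^{2pm}$, we have $M\le2pm+n$ with probability at least $1-e^{-n}$. Conditionally on all the $\Pi a_i$, the second sum is distributed as $2\sqrt M(\Id-\Pi)g$ with $g\sim\mathcal N(0,\Id)$. By (F2) and (F3), $\dn{(\Id-\Pi)g}\le w+\sqrt{2n}\le3\sqrt n$ with probability at least $1-e^{-n}$. The second sum then has seminorm at most $6\sqrt{(2pm+n)n}$.

Adding the two bounds and multiplying by $\tau/m$ proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:local}}

Write $g=Az$, so that $g_i=\inner{a_i,z}$, and let $\rho=48\delta$.

\medskip\noindent\emph{Step 1. A fixed set of rows.} For $I\subset[m]$, let
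\[
Y_I=\sup_{v\in K_1}\|A_I(\Id-zz^T)v\|,\qquad\zeta_I=\max\{Y_I-\E Y_I,0\}.
\]
The variable $Y_I$ is a $1$-Lipschitz function of the entries of $A$, and it is independent of $g$. By (F3), $\E Y_I\le\sqrt{|I|}+w$. By (F2),
\[
\E e^{\zeta_I^2/4}\le1+\int_0^\infty\frac t2\,e^{t^2/4}e^{-t^2/2}\,dt=2.
\]
For $v\in K_1$ we have $\|A_Iv\|\le\|g_I\|+Y_I\le\|g_I\|+\sqrt{|I|}+w+\zeta_I$. Squaring this bound gives
\begin{equation}\label{eq:Phi}
\frac{\Phi(I)}{16}\le\frac{w^2}{4}+\frac{\zeta_I^2}{4}+\sum_{i\in I}\Big(\frac5{16}+\frac{g_i^2}{4}\Big).
\end{equation}

\medskip\noindent\emph{Step 2. The weighted union bound.} For each $i$,
\[
\E\exp\Big(\frac5{16}+\frac{g_i^2}{4}-\frac{|g_i|}{\rho}\Big)\le\frac{e^{5/16}}{\sqrt{2\pi}}\int_\R e^{-|t|/\rho}\,dt\le2\rho.
\]
The $g_i$ are independent of one another and of $\zeta_I$, so \eqref{eq:Phi} yields
\[
\E\sum_{I\subset[m]}\exp\Big(\frac{\Phi(I)}{16}-\frac1\rho\sum_{i\in I}|g_i|\Big)\le2e^{w^2/4}\sum_{I\subset[m]}(2\rho)^{|I|}=2e^{w^2/4}(1+2\rho)^m\le e^{n+2\rho m}.
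\]
Here we used $\log2+w^2/4\le n$. By Markov's inequality, with probability at least $1-e^{-n}$,
\begin{equation}\label{eq:weighted}
\frac{\Phi(I)}{16}\le\frac1\rho\sum_{i\in I}|\inner{a_i,z}|+2\rho m+2n\qquad\text{for all } I\subset[m].
\end{equation}

\medskip\noindent\emph{Step 3. Absorbing the weight.} Assume \eqref{eq:weighted}, and let $y\in S\cap B(z,\delta)$. Put $v=(y-z)/\delta\in K_1$ and $J=J(z,y,\delta)$. Every $i\in J$ satisfies
\[
|\inner{a_i,z}|\le\delta\,(1+|\inner{a_i,v}|).
\]
This follows from \eqref{eq:sep} if $i\in I(z,y)$, and from the triangle inequality if $|\inner{a_i,y}|\le\delta$. Using $1+|t|\le\frac32(1+t^2)$, we get
\[
\frac1\rho\sum_{i\in J}|\inner{a_i,z}|\le\frac{3\delta}{2\rho}\,\Phi(J)=\frac{\Phi(J)}{32}.
\]
Now \eqref{eq:weighted} with $I=J$ gives $\Phi(J)\le64(\rho m+n)$, which is the first claim. The second follows from \eqref{eq:CS}, because
\[
\dn{F(y)-F(z)}\le\frac\tau m\,\Phi(I(z,y))+\delta.\qquad\qed
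\]

\section{Proof of the lower bounds}\label{sec:lower}

In this section $K=\Sigma_s^N$ with $2\le s\le N$, and $d=s-1$.

\subsection{Proof of Theorem~\ref{thm:lower}(a)}

\noindent\emph{Step 1. A packing.} There is a set $\mathcal V$ of $d$-sparse unit vectors in $\R^{N-1}$ with pairwise distances at least $1$ and $\log|\mathcal V|\ge cD$. To see this, recall two constructions. The Varshamov--Gilbert bound gives at least $e^{d/8}$ vectors in $\{\pm d^{-1/2}\}^d$ with pairwise Hamming distances at least $d/4$. If $d<N-1$, then \cite[Lemma 10.12]{FR} gives at least $((N-1)/(4d))^{d/2}$ subsets of $[N-1]$ of size $d$ with pairwise intersections smaller than $d/2$, and we can take their normalized indicator vectors. Since $d\ge s/2$ and $(N-1)/d\ge N/s$, the larger family has the required size.

Fix $C_6$ so that $D\ge C_6$ implies $\log|\mathcal V|\ge4\log2$.

\medskip\noindent\emph{Step 2. The case $D\ge C_6u$.} Let $t=\min\{1,\log|\mathcal V|/(12m)\}$, so that $t\ge c\eps$. The vectors $x_v=(1,tv)/\sqrt{1+t^2}$, $v\in\mathcal V$, lie in $S$ and have pairwise distances at least $t/\sqrt2$. Draw $V$ uniformly from $\mathcal V$, independently of $A$, and let $b=\sign(Ax_V)$.

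Write $a_i=(h_i,g_i)\in\R\times\R^{N-1}$. The variable $\inner{g_i,V}$ is standard normal and independent of $h_i$. Given $h_i$, the event $b_i\ne\sign(h_i)$ therefore has probability at most $e^{-h_i^2/(2t^2)}$. A Bernoulli variable with mean $p$ has entropy at most $2\sqrt p$. Hence the mutual information between $V$ and $(A,b)$ is at most
\[
H(b\mid A)\le\sum_{i=1}^mH(b_i\mid h_i)\le2m\,\E e^{-h_1^2/(4t^2)}\le3tm.
\]
By Fano's inequality, any estimate of $V$ from $(A,b)$ is wrong with probability at least
\[
1-\frac{3tm+\log2}{\log|\mathcal V|}\ge\frac12.
\]
Apply this to the estimate that selects the $x_v$ nearest to $\Delta(A,b)$. For some $v$, the decoder has error at least $t/(2\sqrt2)$ at $x_v$ with probability at least $1/2>e^{-u}$.

\medskip\noindent\emph{Step 3. The case $D<C_6u$.} Let $p=\min\{1/2,u/(8m)\}$, so that $p\ge c\eps$. Choose $x,y\in S$ at angle $\pi p$. By (F1), $\|x-y\|\ge2p$, and $\sign(Ax)=\sign(Ay)$ with probability $(1-p)^m\ge e^{-2pm}\ge e^{-u/4}$. On this event the decoder has error at least $p$ at $x$ or at $y$. For one of the two signals, this happens with probability at least $\frac12e^{-u/4}>e^{-u}$. \qed

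\subsection{Proof of Theorem~\ref{thm:lower}(b)}

Let $\eps'=\min\{1,\frac sm\log(e+m/s)\}$, so that $\bar\eps\le\eps+\eps'$. If $\eps\ge\eps'$, part (b) follows from part (a). Otherwise it follows from the next proposition, because a decoder returns the same vector for two signals with the same signs.

\begin{prop}\label{prop:cell}
With probability at least $1/2$, there are $x,y\in S$ with $\sign(Ax)=\sign(Ay)$ and $\|x-y\|\ge c\,\eps'$.
\end{prop}

We look for a short arc that no hyperplane crosses. This reduces to a random feasibility problem like the symmetric perceptron models of \cite{APZ}, and as in that work we use the second moment method.

\begin{proof}
We use only the first $s$ coordinates. In Steps 1--4 we assume $s\ge3$.

\medskip\noindent\emph{Step 1. Reduction.} Write the first $s$ entries of $a_i$ as $(h_i,g_i)\in\R\times\R^d$. Let $t=c_0\eps'$, where $c_0\le1/4$ will be chosen below. It suffices to find $v\in\mathbb S^{d-1}$ with
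\begin{equation}\label{eq:feasible}
|\inner{g_i,v}|>t|h_i|\qquad\text{for all } i\in[m].
\end{equation}
Indeed, the two vectors $(\pm t,v)/\sqrt{1+t^2}$ then have the same signs, and their distance is at least $t$.

Let $Z$ be the normalized surface measure of the set of $v$ that satisfy \eqref{eq:feasible}. For jointly Gaussian standard normal variables $G,G'$ with correlation $q$, let
\[
Q(\kappa)=\Prob(|G|>\kappa),\qquad\psi_\kappa(q)=\operatorname{Cov}\big(\mathbf 1_{\{|G|\le\kappa\}},\mathbf 1_{\{|G'|\le\kappa\}}\big).
\]
Then $\Prob(|G|>\kappa,|G'|>\kappa)=Q(\kappa)^2+\psi_\kappa(q)$. Conditioning on $h=(h_i)$ and using Fubini's theorem, we get
\begin{equation}\label{eq:second}
\frac{\E[Z^2\mid h]}{\E[Z\mid h]^2}=\E_q\prod_{i=1}^m\Big(1+\frac{\psi_{t|h_i|}(q)}{Q(t|h_i|)^2}\Big),
\end{equation}
where $q$ is now the inner product of two independent uniform points of $\mathbb S^{d-1}$.

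\medskip\noindent\emph{Step 2. Bounding the covariance.} Let $|q|<1$ and $\sigma=\sqrt{1-q^2}$. We claim that
\begin{equation}\label{eq:cov}
\psi_{t|h_i|}(q)\le(1+h_i^2)\,\frac{3t}{\log(1/t)}\,\log\frac1\sigma.
\end{equation}
The density of $G$ is at most $1/\sqrt{2\pi}$, and that of $(G,G')$ is at most $1/(2\pi\sigma)$. Hence $\psi_\kappa(q)\le\min\{\kappa,\kappa^2/\sigma\}$. We consider three cases, using $t\log(1/t)\le1/e$.
\begin{itemize}
\item If $\sigma\le t$, the bound $\psi_\kappa(q)\le\kappa$ gives \eqref{eq:cov}.
\item If $t\le\sigma\le1/\sqrt2$, concavity gives
\[
\sigma\log(1/\sigma)\ge\min\Big\{t\log(1/t),\frac{\log2}{2\sqrt2}\Big\}\ge\frac12\,t\log(1/t).
\]
The bound $\psi_\kappa(q)\le\kappa^2/\sigma$ then gives \eqref{eq:cov}.
\item Let $\sigma\ge1/\sqrt2$, that is, $q^2\le1/2$. The indicator of $[-\kappa,\kappa]$ is even, so its Hermite expansion gives $\psi_\kappa(q)=\sum_{j\ge1}\gamma_j^2q^{2j}$ with real $\gamma_j$ depending only on $\kappa$. Thus $\psi_\kappa(q)/q^2$ is nondecreasing in $|q|$, and
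\[
\psi_\kappa(q)\le2q^2\,\psi_\kappa(1/\sqrt2)\le3\kappa^2q^2\le6\kappa^2\log(1/\sigma).
\]
Since $6t^2\le3t/\log(1/t)$, this gives \eqref{eq:cov}.
\end{itemize}

\medskip\noindent\emph{Step 3. Summing over the rows.} Let $W=\sum_i(1+h_i^2)\,Q(t|h_i|)^{-2}$. Since $Q(\kappa)\ge ce^{-\kappa^2}$ and $t\le1/4$, we have $\E W\le Cm\,\E[(1+h_1^2)e^{h_1^2/8}]\le Cm$. So $W\le C_7m$ with probability at least $9/10$, where $C_7$ does not depend on $c_0$. For such $h$, inequality \eqref{eq:cov} shows that the product in \eqref{eq:second} is at most
\[
(1-q^2)^{-\gamma},\qquad\text{where }\gamma=\frac{3C_7mt}{2\log(1/t)}.
\]
Put $\mu=s/m$. We check that $t/\log(1/t)\le2c_0\mu$. If $\mu\ge1$, this follows from $t\le c_0\le1/4$. If $\mu<1$, then $\log(e+1/\mu)\le\log(4/\mu)\le2/\sqrt\mu$, so $t\le\sqrt\mu/2$ and $\log(1/t)\ge\frac12\log(e+1/\mu)$, which again gives the bound. Therefore $\gamma\le3C_7c_0s$. Let $\alpha=(d-1)/2\ge s/6$, and choose $c_0$ so small that $\gamma\le\alpha/10$.

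\medskip\noindent\emph{Step 4. The second moment.} The variable $1-q^2$ has the Beta$(\alpha,1/2)$ distribution. With $\mathrm B$ the beta function,
\[
a\,\mathrm B(a,1/2)=\int_0^\infty e^{-y}\,(1-e^{-y/a})^{-1/2}\,dy
\]
is increasing in $a>0$. It follows that
\[
\E_q(1-q^2)^{-\gamma}=\frac{\mathrm B(\alpha-\gamma,1/2)}{\mathrm B(\alpha,1/2)}\le\frac{\alpha}{\alpha-\gamma}\le\frac{10}{9}.
\]
By \eqref{eq:second} and the Cauchy--Schwarz inequality, $\Prob(Z>0\mid h)\ge9/10$ whenever $W\le C_7m$. Thus \eqref{eq:feasible} has a solution with probability at least $0.81$.

\medskip\noindent\emph{Step 5. The case $s=2$.} The hyperplanes meet the plane of the first two coordinates in $m$ independent uniformly distributed lines. The angles between consecutive lines are distributed as $\pi E_j/\sum_iE_i$, where $E_1,\dots,E_m$ are independent standard exponential variables. We have $\Prob(\sum_iE_i>5m)\le1/5$ and
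\[
\Prob\Big(\max_jE_j\le\tfrac15\log(em)\Big)=\big(1-(em)^{-1/5}\big)^m\le\frac14.
\]
The last bound is direct for $m=1$, and for $m\ge2$ it follows from $\exp(-e^{-1/5}m^{4/5})\le1/4$. So, with probability more than $1/2$, some open sector of angle at least $\pi\log(em)/(25m)$ meets no line. This sector contains two unit vectors at distance at least $\log(em)/(25m)\ge c\eps'$.
\end{proof}

\section{Discussion}

With Gaussian measurements, NBIHT is within a constant factor of the best decoder, both for a fixed signal and uniformly. Three questions remain.

(1) We have not optimized the constants. It would be interesting to know how far the leading constant of NBIHT is from the minimax one.

(2) Theorem~\ref{thm:lower} concerns Gaussian matrices. The term $s\log(e+m/s)$ comes from an unusually large cell of a random tessellation, and a carefully designed matrix might avoid it. Our arguments do not determine the optimal uniform error over all matrices.

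(3) Theorem~\ref{thm:flips} requires truncation. We do not determine whether the factor $\sqrt{\log(e/\beta)}$ in \cite{MMrobust} is necessary for Algorithm~\ref{alg:NBIHT} itself.

\end{document}
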